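\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Limit varieties with commuting idempotents: a short proof]{A short proof of the classification\\ of limit varieties of aperiodic monoids\\ with commuting idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev proved that there are exactly four limit varieties of aperiodic monoids with commuting idempotents. We give a short proof of this theorem. It uses no earlier finite basis theorem and no description of a subvariety lattice.
\end{abstract}

\maketitle

\section{Introduction and summary}

A \emph{limit variety} is a variety that is minimal among those with no finite basis of identities. By Zorn's lemma, all subvarieties of a given variety are finitely based exactly when none of them is a limit variety. This note concerns limit varieties in the class $\mathbf A_\mathsf{com}$ of monoids whose subgroups are trivial and whose idempotents commute. Monoids are regarded as algebras of type $(2,0)$.

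For a set $W$ of words, let $S(W)$ be the monoid obtained from the free monoid by collapsing to zero every word that is not a subword of a member of $W$. Jackson~\cite{Jackson} showed that $S(xzxyty)$ and $S(xyzxty,xtyzxy)$ generate limit varieties, denoted by $\mathbf L$ and $\mathbf M$. Gusev~\cite{Gusev-20} found a further limit variety $\mathbf J$. It is defined by
\begin{align}
xyx&\approx xyx^2,\label{double}\\
x^2y^2&\approx y^2x^2,\label{squares}
\end{align}
together with $xyzxy\approx yxzxy$, $xyxztx\approx xyxzxtx$ and the identities
\[
xz_{1\pi}\cdots z_{n\pi}\,x\,t_1z_1\cdots t_nz_n\approx x^2z_{1\pi}\cdots z_{n\pi}\,t_1z_1\cdots t_nz_n
\]
for all $n\ge1$ and all permutations $\pi$ of $\{1,\dots,n\}$. Its dual is denoted by $\overleftarrow{\mathbf J}$. These four varieties lie in $\mathbf A_\mathsf{com}$, and the list is complete.

\begin{theorem}[Gusev~\cite{Gusev-21}]
\label{main}
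A subvariety of $\mathbf A_\mathsf{com}$ is a limit variety if and only if it is one of $\mathbf L$, $\mathbf M$, $\mathbf J$, $\overleftarrow{\mathbf J}$.
\end{theorem}

The difficulty is to find finite bases for the subvarieties of
\begin{align*}
\mathbf N&=\var\{xzxyty\approx xzyxty,\ xtyzxy\approx xtyzyx\},\\
\mathbf O&=\var\{\eqref{squares},\ xzxyxty\approx xzyxty\},\\
\mathbf K&=\var\{\eqref{double},\ \eqref{squares},\ x^2y\approx x^2yx\},
\end{align*}
where $\var\Sigma$ is the variety defined by $\Sigma$. In~\cite{Gusev-21}, the variety $\mathbf O$ is treated by a case analysis that produces four infinite series of identities. The case of $\mathbf N$ is taken from Lee~\cite{Lee}. The case of $\mathbf K$ is taken from the description of its subvariety lattice, which is the hardest part of the memoir of Gusev and Vernikov~\cite{GV}. Several other finite basis theorems are quoted along the way. Gusev and Sapir~\cite{GS} later extended the result on $\mathbf O$ to a larger variety, again by a case analysis.

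We treat all three varieties directly, and the saving comes from never listing their subvarieties. One argument handles $\mathbf N$ and $\mathbf O$ together: the identities needed in a derivation are used in whatever form they arise, and Higman's lemma selects finitely many of them. For a subvariety of $\mathbf K$, we only bound the number of letters needed in a basis. Besides the fact that the four listed varieties are limit, we quote just Higman's lemma and the criteria for containing these varieties (Lemma~\ref{criteria}).

Several tools are borrowed, although we prove what we need about them. Balancing an identity and then transposing adjacent letters is the scheme of~\cite{Lee,Gusev-21,GS}, and removing critical pairs goes back to~\cite{JS}. The depth of a letter, and the chains, words $\mathbf b_n$ and identities $\kappa_n$ of Section~\ref{sec K}, come from~\cite{GV}. The final division into cases follows~\cite{Lee,Gusev-21}.

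Section~\ref{sec prelim} fixes terminology and states the quoted results. Section~\ref{sec NO} deals with $\mathbf N$ and $\mathbf O$, and Section~\ref{sec K} with $\mathbf K$. Theorem~\ref{main} is deduced in Section~\ref{sec proof}.

\section{Preliminaries}
\label{sec prelim}

Bold lower case letters denote possibly empty words, and $\con(\mathbf w)$ is the set of letters of $\mathbf w$. A letter of $\mathbf w$ is \emph{simple} if it occurs once, and \emph{multiple} otherwise. Its first occurrence is its \emph{head}. To \emph{restrict} a word or an identity to some letters is to delete all other letters. An identity implies each of its restrictions. A word $\mathbf w$ is an \emph{isoterm} for a variety if the variety satisfies no non-trivial identity $\mathbf w\approx\mathbf w'$.

\begin{lemma}
\label{criteria}
Let $\mathbf V$ be a variety of monoids.
\begin{itemize}
\item[\textup{(i)}] \textup{\cite[Lemma~3.3]{Jackson}} If all words in $W$ are isoterms for $\mathbf V$, then $S(W)\in\mathbf V$.
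\item[\textup{(ii)}] \textup{\cite[Corollary~6.4 and Theorem~7.2(v)]{Sapir}} Let $T=\{xzyx^kty^\ell\mid k,\ell\ge1\}$. If $\mathbf V$ satisfies no identity $\mathbf u\approx\mathbf v$ with $\mathbf u\in T$ and $\mathbf v\notin T$, then $\mathbf J\subseteq\mathbf V$.\qed
\end{itemize}
\end{lemma}

A quasi-ordered set is \emph{well-quasi-ordered} if each subset $Y$ has a finite subset $Y_0$ such that every element of $Y$ lies above an element of $Y_0$. The set $\mathbb N_0$ of non-negative integers is an example.

\begin{lemma}[Higman~\cite{Higman}]
\label{higman}
A finite product of well-quasi-ordered sets is well-quasi-ordered. So is the set of finite sequences over a well-quasi-ordered set, where $(a_0,\dots,a_m)\le(a'_0,\dots,a'_n)$ means that there are indices $j_0<\dots<j_m$ with $a_i\le a'_{j_i}$ for all $i$.\qed
\end{lemma}

The next lemma is standard.

\begin{lemma}
\label{basic}
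A subvariety $\mathbf V$ of $\mathbf A_\mathsf{com}$ satisfies $x^n\approx x^{n+1}$ and $x^ny^n\approx y^nx^n$ for some $n$. If $\mathbf V$ is commutative, it is finitely based. Otherwise the two sides of any identity of $\mathbf V$ have the same multiple letters, and the same simple letters in the same order.
\end{lemma}

\begin{proof}
The free cyclic monoid of $\mathbf V$ is finite, since $\mathbf V$ contains no non-trivial group. It is also aperiodic, so $\mathbf V$ satisfies $x^n\approx x^{n+1}$ for some $n\ge0$. Take the least such $n$. Then $x^n$ and $y^n$ are idempotent and so commute, and a non-trivial identity $x^a\approx x^b$ holds in $\mathbf V$ only if $a,b\ge n$. If $\mathbf V$ is commutative, it is therefore defined by $xy\approx yx$ and $x^n\approx x^{n+1}$. Otherwise $n\ge2$, and the last claim follows by restricting an identity to one letter and then to two simple letters.
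\end{proof}

By~\eqref{double}, any occurrence other than a head may be replaced by its square. The variety $\mathbf O$ satisfies~\eqref{double}, as one sees by restricting its second identity to $x$ and $z$. In view of~\eqref{squares}, all of $\mathbf N$, $\mathbf O$ and $\mathbf K$ thus satisfy
\begin{equation}
\label{sigma}
xtyzxy\approx xtyzyx,
\end{equation}
that is, adjacent non-heads commute. We also note that
\begin{equation}
\label{in N}
\var\{xyx\approx x^2y\}\subseteq\mathbf N,
\end{equation}
because $xyx\approx x^2y$ gathers all occurrences of a letter at its head.

Suppose that a word $\mathbf v$ is a rearrangement of a word $\mathbf u\ne\mathbf v$. Match the $i$th occurrence of each letter in $\mathbf u$ with its $i$th occurrence in $\mathbf v$. Some two adjacent occurrences in $\mathbf u$, necessarily of different letters, stand in the opposite order in $\mathbf v$. They form a \emph{critical pair}. Transposing them lowers the number of inversions, so finitely many such transpositions turn $\mathbf u$ into $\mathbf v$.

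\section{The varieties $\mathbf N$ and $\mathbf O$ and their subvarieties}
\label{sec NO}

\begin{proposition}
\label{NO}
Let $\mathbf X\in\{\mathbf N,\mathbf O\}$. Every subvariety $\mathbf V$ of $\mathbf X$ that lies in $\mathbf A_\mathsf{com}$ is finitely based.
\end{proposition}

By Lemma~\ref{basic}, we may assume that $\mathbf V$ is non-commutative. Every identity of $\mathbf V$ then has the form
\[
\mathbf u_0t_1\mathbf u_1\cdots t_m\mathbf u_m\approx\mathbf v_0t_1\mathbf v_1\cdots t_m\mathbf v_m,
\]
where $t_1,\dots,t_m$ are the simple letters of either side. The words $\mathbf u_j$ and $\mathbf v_j$ are the \emph{blocks}. The \emph{$x$-vector} of a word lists the numbers of occurrences of $x$ in its successive blocks. The identity is \emph{well-balanced} if its sides have equal $x$-vectors for every multiple letter $x$.

For $\mathbf O$, the following observation appears in~\cite{Gusev-21}.

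\begin{lemma}
\label{pull}
Let $\mathbf w=\mathbf{pq}x\mathbf r$, where $x\in\con(\mathbf p)$ and all letters of $\mathbf q$ are multiple in $\mathbf w$. Then $\mathbf N$ satisfies $\mathbf w\approx\mathbf px\mathbf{qr}$, and $\mathbf O$ satisfies $\mathbf w\approx\mathbf px\mathbf qx\mathbf r$.
\end{lemma}

\begin{proof}
The case of empty $\mathbf q$ is trivial for $\mathbf N$ and is~\eqref{double} for $\mathbf O$. Let $\mathbf q$ be a letter $y$. If $y\in\con(\mathbf p)$, apply~\eqref{sigma}, after squaring $x$ in the case of $\mathbf O$. Otherwise $y\in\con(\mathbf r)$, and the defining identity with the side $xzyxty$ applies. The general case follows by induction on the length of $\mathbf q=\mathbf q'y$. For $\mathbf O$, the step is
\[
\mathbf{pq}'yx\mathbf r\approx\mathbf{pq}'xyx\mathbf r\approx\mathbf px\mathbf q'xyx\mathbf r\approx\mathbf px\mathbf q'yx\mathbf r.\qedhere
\]
\end{proof}

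Call an occurrence of a multiple letter \emph{rigid} if it is a head and its block contains no other occurrence of that letter. By~\eqref{double} and Lemma~\ref{pull}, a non-rigid occurrence of a multiple letter may be raised to any positive power within $\mathbf O$.

For $a=(a_0,\dots,a_m)\in\mathbb N_0^{m+1}$, put $[a]=x^{a_0}t_1x^{a_1}\cdots t_mx^{a_m}$. Let $\Gamma$ consist of the identities of $\mathbf V$ of the form $[a]\approx[b]$, with $a$ and $b$ of equal length. Let $\Delta$ consist of the identities of $\mathbf V$ of the form
\begin{equation}
\label{delta}
x^i\,xy\,\mathbf s\approx x^i\,yx\,\mathbf s,\qquad\mathbf s=\mathbf s_0t_1\mathbf s_1\cdots t_m\mathbf s_m,
\end{equation}
where $i,m\ge0$ and $\con(\mathbf s_j)\subseteq\{x,y\}$. Let $\mathbf U\supseteq\mathbf V$ be the subvariety of $\mathbf X$ defined by $\Gamma\cup\Delta$. In this section, $\mathbf u\equiv\mathbf v$ means that $\mathbf U$ satisfies $\mathbf u\approx\mathbf v$.

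\begin{lemma}
\label{finite}
The variety $\mathbf U$ is finitely based.
\end{lemma}

\begin{proof}
Modulo~\eqref{sigma}, only the numbers of occurrences of $x$ and $y$ in each $\mathbf s_j$ matter in~\eqref{delta}. So this identity is encoded by an element of $\mathbb N_0^3$, describing $i$ and $\mathbf s_0$, and a sequence over $\mathbb N_0^2$, describing $\mathbf s_1,\dots,\mathbf s_m$. It implies every identity with a larger code: supply the extra letters by substituting words for the $t_j$ and multiplying on both sides. By Lemma~\ref{higman}, $\Delta$ is equivalent within $\mathbf X$ to a finite subset.

For $\Gamma$, the corresponding claim is a case of~\cite[Corollary~2]{Volkov}; here is a proof. Call $a$ \emph{reducible} if $\Gamma$ contains an identity $[a]\approx[b]$ with $b$ lexicographically smaller than $a$. By Lemma~\ref{higman}, there are finitely many reducible vectors such that every reducible vector lies above one of them. Choose one reducing identity for each, and let $\Gamma_0$ be the set of these identities.

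Suppose that $[a]\approx[b]$ is in $\Gamma_0$ and $a\le a'$ via $j_0<\dots<j_m$. We can apply this identity to $[a']$ so as to add $b_i-a_i$ to the entry $a'_{j_i}$ for each $i$. This makes $a'$ lexicographically smaller. Vectors of a fixed length are well-ordered lexicographically, so $\Gamma_0$ transforms any $[a']$ into $[c]$, where $c$ is the least vector such that $[a']\approx[c]$ is in $\Gamma$. Hence $\Gamma_0$ implies $\Gamma$.
\end{proof}

\begin{lemma}
\label{balance}
For each identity $\mathbf u\approx\mathbf v$ of $\mathbf V$, there is a well-balanced identity $\mathbf u'\approx\mathbf v'$ with $\mathbf u\equiv\mathbf u'$ and $\mathbf v\equiv\mathbf v'$.
\end{lemma}

\begin{proof}
It is enough to equalize the $x$-vectors for one multiple letter $x$, while changing only occurrences of $x$. If $a$ and $b$ are the $x$-vectors of $\mathbf u$ and $\mathbf v$, then $[a]\approx[b]$ is a restriction of $\mathbf u\approx\mathbf v$. So for any words $\mathbf p_j$ we have
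\begin{equation}
\label{instance}
\mathbf p_0x^{a_0}\mathbf p_1\cdots x^{a_m}\mathbf p_{m+1}\equiv\mathbf p_0x^{b_0}\mathbf p_1\cdots x^{b_m}\mathbf p_{m+1}.
\end{equation}

\emph{Case }1: $\mathbf X=\mathbf N$, or $x$ has a rigid occurrence in one of the words, say in $\mathbf u$. By Lemma~\ref{pull}, we may assume that the occurrences of $x$ in each block of $\mathbf u$ are consecutive. Indeed, in $\mathbf N$ we move them together, and in $\mathbf O$ we delete all but the last one in each block. Now $\mathbf u$ is the left side of~\eqref{instance}, with $x^{a_j}$ placed in the $j$th block. The right side has $x$-vector $b$.

\emph{Case }2: $\mathbf X=\mathbf O$, and $x$ has no rigid occurrence in either word. Write $\mathbf u=\mathbf p_0\cdots\mathbf p_{m+1}$ by cutting each block once, next to an occurrence of $x$ if there is one. Raising these occurrences to suitable powers turns $\mathbf u$ into the left side of~\eqref{instance}. The right side has $x$-vector $a+b$. By symmetry, $\mathbf v$ can be given the $x$-vector $a+b$ too.
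\end{proof}

\begin{proof}[Proof of Proposition~\ref{NO}]
By Lemmas~\ref{finite} and~\ref{balance}, it suffices to show that $\mathbf u\equiv\mathbf v$ for every well-balanced identity $\mathbf u\approx\mathbf v$ of $\mathbf V$. A critical pair of such an identity lies inside a block. So $\mathbf u$ is one of the words $\mathbf pxy\mathbf q$ and $\mathbf pyx\mathbf q$, where the displayed pair is critical and $x,y$ are multiple. By induction on the number of inversions, we need only prove that
\begin{equation}
\label{goal}
\mathbf pxy\mathbf q\equiv\mathbf pyx\mathbf q.
\end{equation}

Write $\mathbf q=\mathbf q_0t_1\mathbf q_1\cdots t_m\mathbf q_m$, where the $t_j$ are now the simple letters of $\mathbf u$ that lie in $\mathbf q$. Let $\mathbf s=\mathbf s_0t_1\mathbf s_1\cdots t_m\mathbf s_m$ be the restriction of $\mathbf q$ to $Z=\{x,y,t_1,\dots,t_m\}$, and let $i$ be the number of occurrences of $x$ in $\mathbf p$. After either of the prefixes $\mathbf px^ixy$ and $\mathbf px^iyx$, Lemma~\ref{pull} lets us replace $\mathbf q$ by
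\[
\mathbf s_0\mathbf q_0'\,t_1\mathbf s_1\mathbf q_1'\cdots t_m\mathbf s_m\mathbf q_m'.
\]
Here $\mathbf q_j'=\mathbf q_j$ for $\mathbf O$, while $\mathbf q_j'$ is $\mathbf q_j$ with $x$ and $y$ deleted for $\mathbf N$. The substitution $t_j\mapsto\mathbf q_{j-1}'t_j$ therefore shows that
\begin{equation}
\label{lift}
\text{if $\mathbf V$ satisfies~\eqref{delta}, then }\mathbf px^i\,xy\,\mathbf q\equiv\mathbf px^i\,yx\,\mathbf q.
\end{equation}

\emph{Case }1: $\mathbf X=\mathbf N$. Lemma~\ref{pull} gives~\eqref{goal} unless both members of the pair are heads. If they are, then $i=0$, and we may assume that $\mathbf u=\mathbf pxy\mathbf q$. The restriction of $\mathbf u$ to $Z$ is $xy\mathbf s$. That of $\mathbf v$ begins with $y$ and has the same $x$- and $y$-vectors, so it equals $yx\mathbf s$ in $\mathbf N$ by Lemma~\ref{pull}. Thus $\mathbf V$ satisfies~\eqref{delta}, and~\eqref{lift} gives~\eqref{goal}.

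\emph{Case }2: $\mathbf X=\mathbf O$. If neither member of the pair is rigid, square both and use~\eqref{squares}. Otherwise we may assume that the occurrence of $y$ is rigid. By Lemma~\ref{pull}, the factor $x^i$ can be removed from both words in~\eqref{lift}. So it remains to verify~\eqref{delta} in $\mathbf V$.

Rigidity of $y$ means that $y\notin\con(\mathbf p)$, that $\mathbf s_0=x^j$ for some $j\ge0$, and that $y$ occurs in $\mathbf r=t_1\mathbf s_1\cdots t_m\mathbf s_m$. Put $n=i+1+j$ and
\[
\mathbf w_c=x^cyx^{n-c}\mathbf r\qquad(0\le c\le n).
\]
Then~\eqref{delta} is the identity $\mathbf w_{i+1}\approx\mathbf w_i$. The $(i+1)$st occurrence of $x$ precedes the head of $y$ in exactly one of $\mathbf u$ and $\mathbf v$. Restricting $\mathbf u\approx\mathbf v$ to $Z$ and using~\eqref{sigma}, we see that $\mathbf V$ satisfies $\mathbf w_c\approx\mathbf w_d$ for some $c\le i<d$.

The words $\mathbf w_1,\dots,\mathbf w_{n-1}$ all equal $xyx\mathbf r$ in $\mathbf O$. Hence $\mathbf w_c,\mathbf w_{c+1},\dots,\mathbf w_d$ are all equal in $\mathbf V$, except possibly when $(c,d)=(0,n)$ and $n\ge2$. In that case $\mathbf V$ satisfies $\mathbf w_1\approx x\mathbf w_0\approx x\mathbf w_n\approx\mathbf w_n$, and the conclusion is the same. In particular, $\mathbf V$ satisfies $\mathbf w_{i+1}\approx\mathbf w_i$.
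\end{proof}

\section{The variety $\mathbf K$ and its subvarieties}
\label{sec K}

\begin{proposition}
\label{K}
Every subvariety $\mathbf V$ of $\mathbf K$ is finitely based.
\end{proposition}

Since $\mathbf K\subseteq\mathbf A_\mathsf{com}$, we may again assume that $\mathbf V$ is non-commutative. In $\mathbf K$ we have $xyxzx\approx xyx^2zx\approx xyx^2z\approx xyxz$. So a letter may be inserted or deleted anywhere after its second occurrence. We therefore need only consider \emph{$2$-limited} words, in which each letter occurs at most twice. By Lemma~\ref{basic}, the sides of a $2$-limited identity of $\mathbf V$ are rearrangements of each other.

Put $\mathbf b_n=t_{n-1}t_n\,t_{n-2}t_{n-1}\cdots t_0t_1$, with $\mathbf b_0$ empty, and consider the identities
\[
\kappa_n:\quad xt_nx\,\mathbf b_n\approx x^2t_n\,\mathbf b_n\qquad(n\ge0).
\]
Shifting the indices and multiplying by $t_0t_1$ on the right shows that $\kappa_n$ implies $\kappa_{n+1}$. Let $k$ be the least $n$ for which $\mathbf V$ satisfies $\kappa_n$, with $k=\infty$ if there is none. If $k=0$, then~\eqref{in N} and Proposition~\ref{NO} apply. So let $k\ge1$.

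If $k=\infty$, put $\mathbf U=\mathbf K$. Otherwise let $\mathbf U$ be the subvariety of $\mathbf K$ defined by the $2$-limited identities of $\mathbf V$ in at most $k+3$ letters; these include $\kappa_k$. In both cases $\mathbf U$ is finitely based and contains $\mathbf V$. We shall prove that $\mathbf U=\mathbf V$. As before, $\equiv$ denotes equality in $\mathbf U$.

Let $\mathbf w$ be a $2$-limited word. A multiple letter \emph{spans} every letter whose head lies strictly between its two occurrences. The \emph{depth} of a letter, or of its head, is defined by recursion through the heads from right to left. A simple letter has depth $0$. A multiple letter has depth $d+1$, where $d$ is the least depth of a letter that it spans; if it spans no letter of finite depth, its depth is $\infty$.

Given a letter of finite depth $d\ge1$, take the first head of depth less than $d$ to the right of its head. This head is spanned by the given letter and has depth $d-1$; we call its letter the \emph{successor}. Iterating, a letter $t_n$ of finite depth $n$ starts a \emph{chain} $t_n,t_{n-1},\dots,t_0$.

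\begin{lemma}
\label{chain}
Let $t_n,\dots,t_0$ be a chain in a $2$-limited word $\mathbf w$.
\begin{itemize}
\item[\textup{(i)}] For $j<n$, the first head of depth at most $j$ to the right of the head of $t_n$ is that of $t_j$. The restriction of $\mathbf w$ to the chain is $t_n\mathbf b_n$.
\item[\textup{(ii)}] Let $n\ge1$ and $\mathbf w=\mathbf{pq}$, with the head of $t_n$ in $\mathbf p$ and that of $t_{n-1}$ in $\mathbf q$. Write $\mathbf q=\mathbf q_{n-1}\cdots\mathbf q_0$ by cutting just before the heads of $t_{n-2},\dots,t_0$. Then all heads in $\mathbf q_j$ have depth at least $j$. If a subword $\mathbf f$ of $\mathbf{pq}_{n-1}\cdots\mathbf q_j$ contains no head of depth at most $j$, then every letter of $\mathbf f$ occurs twice in $\mathbf{pq}_{n-1}\cdots\mathbf q_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The heads between those of $t_{j+1}$ and $t_j$ have depth at least $j+1$. A letter of depth greater than $j$ is multiple and, if $j\ge1$, cannot span $t_{j-1}$. All the claims follow from these two remarks and the fact that $t_{j+1}$ spans $t_j$.
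\end{proof}

The next two lemmas say that heads of depth less than $k$ cannot move, while heads of depth greater than $k$ can be squared. The first is close to~\cite[Lemma~3.3]{GLZ}, where $\kappa_n$ is extracted in the same way.

\begin{lemma}
\label{stable}
Let $\mathbf u\approx\mathbf v$ be a $2$-limited identity of $\mathbf V$, and let $j\le k$ be finite. Then $\mathbf u$ and $\mathbf v$ have the same letters of depth $j$. If $j<k$, the head of each such letter is preceded by the same occurrences in $\mathbf u$ and in $\mathbf v$.
\end{lemma}

\begin{proof}
We use induction on $j$. A letter has depth at most $j$ if and only if it is simple or spans a letter of depth less than $j$. So the first claim follows from Lemma~\ref{basic} and the induction hypothesis.

Let $j<k$ and let $t_j$ have depth $j$. If the second claim fails for $t_j$, then, by symmetry, an occurrence of some letter $x$ precedes the head of $t_j$ in $\mathbf u$ and follows it in $\mathbf v$. Choose the earliest such occurrence of $x$. Let $t_j,\dots,t_0$ be the chain in $\mathbf u$; it does not contain $x$. By the induction hypothesis, $\mathbf v$ also restricts to $t_j\mathbf b_j$ on these letters, and, if $j\ge1$, the chosen occurrence precedes the head of $t_{j-1}$ in $\mathbf v$.

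Restrict $\mathbf u\approx\mathbf v$ to $x$ and the chain. If the chosen occurrence is the head of $x$, multiply by $x$ on the left. After deleting third occurrences, we obtain $x^2t_j\mathbf b_j\approx xt_jx\mathbf b_j$. This is $\kappa_j$, contrary to $j<k$.
\end{proof}

Call a letter \emph{deep} if its depth is infinite or greater than $k$.

\begin{lemma}
\label{square}
If the displayed $x$ is the head of a deep letter in a $2$-limited word $\mathbf px\mathbf q$, then $\mathbf px\mathbf q\equiv\mathbf px^2\mathbf q$.
\end{lemma}

\begin{proof}
Suppose that $x$ has finite depth $n>k$. Cut $\mathbf q$ along the chain of $x$. By Lemma~\ref{chain}(ii),
\[
\mathbf px\mathbf q\equiv\mathbf p\,x\mathbf q_{n-1}x\;\mathbf q_{n-2}\mathbf q_{n-1}\cdots\mathbf q_0\mathbf q_1.
\]
Apply $\kappa_{n-1}$ with $t_j\mapsto\mathbf q_j$, and delete the inserted copies of $\mathbf q_{n-1},\dots,\mathbf q_1$ again.

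Suppose that $x$ has infinite depth. Let $\mathbf f$ be the longest prefix of $x\mathbf q$ containing no head of finite depth. A letter of infinite depth is multiple and spans no letter of finite depth, so every letter of $\mathbf f$ occurs twice in $\mathbf{pf}$. Using~\eqref{squares} and the fact that $\mathbf f$ begins with $x$, we get
\[
\mathbf{pf}\equiv\mathbf{pf}^2x^2\equiv\mathbf px^2\mathbf f^2\equiv\mathbf px^2\mathbf f\equiv\mathbf px\mathbf f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{K}]
Let $\mathbf u\approx\mathbf v$ be a $2$-limited identity of $\mathbf V$. By Lemma~\ref{stable}, all $2$-limited words equal to $\mathbf u$ in $\mathbf V$ have the same deep letters. By Lemma~\ref{square}, we may assume that each deep letter $x$ occurs as $x^2$ in both $\mathbf u$ and $\mathbf v$. From now on, each of these squares counts as a single symbol, not as a head, when we speak of inversions and critical pairs.

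Let $\mathbf u=\mathbf{pcq}$, where $\mathbf c$ is a critical pair, and let $\mathbf c'$ be the transposed pair. It suffices to prove that $\mathbf{pcq}\equiv\mathbf{pc}'\mathbf q$. If each member of the pair is a square or a second occurrence, this follows from~\eqref{double} and~\eqref{squares}. Otherwise Lemma~\ref{stable} shows that $k$ is finite and that one member is the head of a letter $t_k$ of depth $k$. The other member is a square $x^2$, the head of a letter $x$ of depth $k$, or the second occurrence of a letter $x$ of depth at most $k$. Let $t_k,\dots,t_0$ be the chain in $\mathbf u$. The head of $t_{k-1}$ lies in $\mathbf q$, so we can write $\mathbf q=\mathbf q_{k-1}\cdots\mathbf q_0$ as in Lemma~\ref{chain}(ii).

If the other member is a square or a head, let $\mathbf h$ be empty and put $\mathbf p'=\mathbf p$. If it is a second occurrence, write $\mathbf p=\mathbf p'x\mathbf f$. Since $x$ has depth at most $k$, the subword $\mathbf f$ contains a head of depth less than $k$. Choose a letter $z$ of least depth among those with heads in $\mathbf f$, and put $\mathbf h=xz$.

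The restriction of $\mathbf u$ to $x$, the chain, and $z$ (if defined) has the form
\[
\mathbf{hc}\;t_{k-1}\mathbf e_{k-1}\cdots t_0\mathbf e_0,
\]
where $\mathbf e_j$ consists of second occurrences of letters of depth $j+1$. For the letters of the chain, this is Lemma~\ref{chain}(i). Consider $z$, or $x$ when its head is in $\mathbf c$, and suppose that this letter has depth $d\ge1$. No head of smaller depth lies between its head and $\mathbf q$, so its successor is $t_{d-1}$. It spans $t_{d-1}$ and no letter of smaller depth, so its second occurrence lies in $\mathbf e_{d-1}$, as asserted.

By Lemma~\ref{stable}, the heads of $z,t_{k-1},\dots,t_0$ are preceded by the same occurrences in $\mathbf v$ as in $\mathbf u$. So the restriction of $\mathbf v$ is obtained from that of $\mathbf u$ by replacing $\mathbf c$ with $\mathbf c'$ and permuting the letters within each $\mathbf e_j$. By~\eqref{sigma}, $\mathbf V$ satisfies
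\[
\mathbf{hc}\;t_{k-1}\mathbf e_{k-1}\cdots t_0\mathbf e_0\approx\mathbf{hc}'\;t_{k-1}\mathbf e_{k-1}\cdots t_0\mathbf e_0.
\]
This identity is $2$-limited and has at most $k+3$ letters, so it holds in $\mathbf U$. Substitute $\mathbf f$ for $z$ and $\mathbf q_j$ for $t_j$, $j<k$, and multiply by $\mathbf p'$ on the left. The result is
\[
\mathbf{pc}\;\mathbf q_{k-1}\hat{\mathbf e}_{k-1}\cdots\mathbf q_0\hat{\mathbf e}_0\equiv\mathbf{pc}'\;\mathbf q_{k-1}\hat{\mathbf e}_{k-1}\cdots\mathbf q_0\hat{\mathbf e}_0,
\]
where $\hat{\mathbf e}_j$ is the image of $\mathbf e_j$. The image of a letter of $\mathbf e_j$ is $x$, $t_k$, $\mathbf f$ or $\mathbf q_{j+1}$. As that letter has depth $j+1$, its image is a subword of $\mathbf{pcq}_{k-1}\cdots\mathbf q_j$ with no head of depth at most $j$. By Lemma~\ref{chain}(ii), every $\hat{\mathbf e}_j$ can be deleted from both sides. Hence $\mathbf{pcq}\equiv\mathbf{pc}'\mathbf q$.
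\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{sec proof}

\begin{lemma}
\label{no J}
Let $\mathbf V$ be a non-commutative variety satisfying~\eqref{double} and~\eqref{squares}. If $\mathbf J\nsubseteq\mathbf V$, then $\mathbf V\subseteq\mathbf O$ or $\mathbf V\subseteq\mathbf K$.
\end{lemma}

\begin{proof}
Note that $\mathbf V$ satisfies $x^2\approx x^3$ and lies in $\mathbf A_\mathsf{com}$, so Lemma~\ref{basic} applies. We first dispose of two kinds of identities.

(a) Suppose that $\mathbf V$ satisfies $xyx\approx x^ayx^b$ with $a\ne1$. Then $a\ge2$, or $a=0$ and $b\ge2$. In both cases the substitution $x\mapsto x^2$ does not change the right side in $\mathbf V$, so $\mathbf V$ satisfies $xyx\approx x^2yx^2$. Every occurrence of a multiple letter can now be squared, and~\eqref{squares} yields $xzxyxty\approx xzyxty$. Thus $\mathbf V\subseteq\mathbf O$.

(b) Suppose that $\mathbf V$ satisfies $x^2y\approx x^ayx^b$ with $b\ge1$. Multiplying by $x^2$ on the left gives $x^2y\approx x^2yx$. Thus $\mathbf V\subseteq\mathbf K$.

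Assume that $\mathbf V$ satisfies no identity of either kind. By Lemma~\ref{criteria}(ii) and~\eqref{double}, it satisfies $xzyxty\approx\mathbf w$ for some $\mathbf w\notin T$. The letters $z,t$ are simple in $\mathbf w$ and occur in this order. Since (a) is excluded, restricting to $\{x,z\}$ and to $\{y,t\}$ shows that $\mathbf w$ has exactly one $x$ before $z$ and exactly one $y$ before $t$. This $y$ follows $z$, for otherwise restricting to $\{y,z\}$ would give $yzy\approx zy^2$, which is of kind~(a). Since (b) is excluded, restricting to $\{x,t\}$ shows that no $x$ follows $t$. Therefore $\mathbf w=xzx^ayx^bty^c$ with $a+b\ge1$ and $c\ge1$, and $a\ge1$ because $\mathbf w\notin T$. Substituting $xt$ for $t$ and applying~\eqref{double}, we obtain $xzyxty\approx xzxyxty$. Thus $\mathbf V\subseteq\mathbf O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The four listed varieties are limit by~\cite{Jackson,Gusev-20}. Any other limit variety contains none of them. So it suffices to show that a subvariety $\mathbf V$ of $\mathbf A_\mathsf{com}$ containing none of them is finitely based. As $\mathbf L$ and $\mathbf M$ are self-dual, we are free to replace $\mathbf V$ by its dual. By Lemma~\ref{basic}, we may assume that $\mathbf V$ is non-commutative.

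\emph{Case }1: $xyx$ is an isoterm for $\mathbf V$. Then so is $xztx$, which is determined by its restrictions $xzx$, $xtx$ and $zt$. So is $xzxt$, since it could only be equal to $xztx$, and dually so is $zxtx$. Deleting $x$ or $y$ from any of the words
\[
xzxyty,\qquad xyzxty,\qquad xtyzxy
\]
leaves one of these three isoterms, up to renaming. Hence a non-trivial identity of $\mathbf V$ with one of the displayed words as a side can only transpose its adjacent letters $x$ and $y$. By Lemma~\ref{criteria}(i), $\mathbf V$ satisfies $xzxyty\approx xzyxty$, since $\mathbf L\nsubseteq\mathbf V$, and either~\eqref{sigma} or its dual $xyzxty\approx yxzxty$, since $\mathbf M\nsubseteq\mathbf V$. The first of these identities is self-dual. So $\mathbf V$ or its dual lies in $\mathbf N$, and Proposition~\ref{NO} applies.

\emph{Case }2: $xyx$ is not an isoterm for $\mathbf V$. By Lemma~\ref{basic}, $\mathbf V$ satisfies $xyx\approx x^ayx^b$ with $a+b\ge2$ and $(a,b)\ne(1,1)$. If $a+b=2$, then up to duality this is $xyx\approx x^2y$, and~\eqref{in N} and Proposition~\ref{NO} apply. Let $a+b\ge3$; by duality, assume that $b\ge2$. Then $\mathbf V$ satisfies $x^2\approx x^{a+b}$, hence $x^2\approx x^3$ by aperiodicity, and hence~\eqref{squares}. It also satisfies
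\[
xyx\approx x^ayx^b\approx x^ayx^{b+1}\approx xyx^2.
\]
By Lemma~\ref{no J}, $\mathbf V$ lies in $\mathbf O$ or in $\mathbf K$. It is finitely based by Proposition~\ref{NO} or Proposition~\ref{K}.
\end{proof}

\end{document}
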